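\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\renewcommand{\Im}{\operatorname{Im}}

\title{Uniqueness and stability of the optimal functions for sphere packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d$ be $8$ or $24$, and let $f_*$ be the function that solves the sphere packing problem in $\R^d$. We show that $f_*$ is the only continuous integrable function, radial or not, for which the Cohn--Elkies bound is sharp, and that every optimizing sequence converges to it. A radial function that misses the sharp bound by a factor $1+\eps$ lies within $O(\eps^{1/2}\log^6(1/\eps))$ of $f_*$, and the exponent $1/2$ cannot be increased.

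We deduce that the best auxiliary functions of the form $p(|x|^2)e^{-\pi|x|^2}$ with $\deg p\leq m$ converge to $f_*$ at the rate $e^{-c\sqrt m}$, uniformly on a complex strip. This settles a convergence problem raised by Cohn and Miller.
\end{abstract}
\maketitle

\section{Introduction}
Let $f:\R^d\to\R$ be continuous and integrable. We write
\[
\wh f(\xi):=\int_{\R^d}f(x)e^{-2\pi i\langle x,\xi\rangle}dx,\qquad \|f\|:=\|f\|_{L^1}+\|\wh f\|_{L^1}.
\]
This norm dominates the supremum norms of $f$ and $\wh f$. Let $(d,n_d)$ be $(8,1)$ or $(24,2)$, and put $r_d:=\sqrt{2n_d}$. We call $f$ \emph{admissible} if
\begin{enumerate}
\item $f(x)\leq0$ for $|x|\geq r_d$,
\item $\wh f(\xi)\geq0$ for all $\xi$,
\item $\wh f(0)=1$.
\end{enumerate}
By the bound of Cohn and Elkies \cite{CE,CZ}, a packing of balls of diameter $r_d$ then has at most $f(0)$ centers per unit volume. The $E_8$ and Leech lattices have one center per unit volume, so the \emph{deficit} $\eps(f):=f(0)-1$ is non-negative. Viazovska \cite{V} for $d=8$, and Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV1} for $d=24$, constructed an admissible radial Schwartz function $f_*$ with $\eps(f_*)=0$.

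Before $f_*$ was found, the best bounds came from numerical optimization \cite{CE,CK} in the spaces
\[
\PP_m:=\{p(|x|^2)e^{-\pi|x|^2}:\ p\in\R[X],\ \deg p\leq m\}.
\]
Cohn and Miller \cite[Section 3]{CM} pointed out that, despite strong numerical evidence, there is no proof that the optimized functions converge as $m\to\infty$. The closest known result is \cite[Corollary 1.8]{CKMRV2}: by the interpolation formula of that paper, $f_*$ is the only optimal \emph{radial Schwartz} function. This does not identify the limit of an optimizing sequence. The conditions (1)--(3) control $\|f\|$, and give no evident bound on moments or higher derivatives. For $d=1$ there are in fact several optimal functions, among them $\max(1-|x|,0)$ and $\frac{\sin^2\pi x}{\pi^2x^2(1-x^2)}$.

\begin{problem}
Is $f_*$ the only admissible function with deficit zero? Do the optimal functions in $\PP_m$ converge to $f_*$?
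\end{problem}

We answer both questions affirmatively. Implied constants and the positive constants $c,C$ depend only on the dimension, and $c,C$ may change from line to line.

\subsection{Uniqueness of the optimal function}
Our first result assumes no smoothness, decay or symmetry beyond admissibility.

\begin{theorem}\label{unique}
Let $d=8$ or $24$. The only admissible function with $\eps(f)=0$ is $f_*$. If $f_j$ are admissible and $\eps(f_j)\to0$, then $\|f_j-f_*\|\to0$.
\end{theorem}

The same argument applies to the sign uncertainty principle in dimension $12$. Cohn and Gon\c{c}alves \cite[Theorem 1.1]{CG} constructed an extremal radial Schwartz function $g_*=\wh g_*$ on $\R^{12}$. It vanishes at $0$, has a simple root at $|x|=\sqrt2$, and has double roots at $|x|=\sqrt{2n}$ for $n\geq2$.

\begin{corollary}\label{twelve}
Suppose that $g:\R^{12}\to\R$ is integrable, $\wh g=g$, $g(0)=0$, and $g(x)\geq0$ for $|x|\geq\sqrt2$. Then $g$ is a multiple of $g_*$.
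\end{corollary}

Both statements are proved in Section~\ref{secunique}.

\subsection{Stability}
For radial functions we determine the rate of convergence up to a logarithmic factor.

\begin{theorem}\label{stable}
Let $d=8$ or $24$ and $0<\eps\leq1/2$. Every radial admissible $f$ with $\eps(f)\leq\eps$ satisfies
\[
\|f-f_*\|\ll\eps^{1/2}\log^6(1/\eps).
\]
There are radial admissible $f$ with arbitrarily small positive deficit such that $\|f-f_*\|\gg\eps(f)^{1/2}$.
\end{theorem}

The proof is in Section~\ref{secstable}. Stability and uniqueness of the \emph{packings}, which is the dual question, are studied in \cite{BRR,CCV}.

\subsection{Convergence of the polynomial approximations}
\begin{theorem}\label{poly}
Let $d=8$ or $24$. For large $m$ the space $\PP_m$ contains admissible functions. Let $f_m$ be any one of them with least deficit. Then
\[
\eps(f_m)+\|f_m-f_*\|\ll e^{-c\sqrt m}.
\]
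As entire functions of $r=|x|$, both $f_m$ and $\wh f_m$ converge uniformly on a strip $|\Im r|\leq c$, with error $O(e^{-c\sqrt m})$.
\end{theorem}

The proof is in Section~\ref{secpoly}, where we also treat the normalization $f(0)=\wh f(0)$ used in \cite{CE}.

\begin{remark}
Cohn and Miller also defined an explicit sequence in $\PP_{4j-1}$ by prescribing roots instead of optimizing. They conjectured that it converges near the real axis \cite[Conjecture 4.1]{CM}. We do not prove that conjecture. Our argument gives its conclusion if their functions are, after normalization, admissible with deficit $O(e^{-c\sqrt j})$.
\end{remark}

\subsection{Fourier uniqueness for integrable functions}
The results above rest on a quantitative form of the next theorem. For Schwartz functions and $d=8,24$, the theorem is the uniqueness part of \cite[Theorem 1.7]{CKMRV2}. The authors remark there that the weakest hypotheses for their formula seem hard to determine.

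\begin{theorem}\label{Lone}
Let $d\geq8$, and let $g$ be a radial function on $\R^d$ with $g,\wh g\in L^1$. If $g$ and $\wh g$ vanish to second order at $|x|=\sqrt{2n}$ for every $n\geq1$, then $g=0$. For $d=24$ it suffices to assume this for $n\geq2$. For $d=8$ the statement fails if $L^1$ is replaced by $L^p$, for any $1<p\leq2$.
\end{theorem}

The hypothesis makes sense because such $g$ and $\wh g$ are $C^2$ away from the origin; see Section~\ref{secmax}.

\subsubsection{Method of the proof}
We do not use the interpolation formula. We integrate $g$ against $e^{i\pi t|x|^2}$ for real $t$, and obtain a continuous function $G(t)$. The Fourier transform acts on $G$ through $t\mapsto-1/t$. The double zeros say that $G(t)$ and $tG(t)$ have vanishing periodizations. For $d=8$ the rational function
\[
W(t):=\frac1{t(1-t^2)}
\]
satisfies the same equations, and its signs give a maximum principle for $G/W$. Since $G/W$ vanishes at the poles of $W$, it vanishes everywhere. The argument tolerates small errors, and the sign conditions make the errors $O(\eps^{1/2})$. The missing node $n=1$ for $d=24$, and the non-radial components, are handled by a few explicit summation formulas.

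Combining periodization with $t\mapsto-1/t$ is the method of Hedenmalm and Montes-Rodr\'iguez \cite{HM}. Its link with radial functions and simple zeros is due to Bakan, Hedenmalm, Montes-Rodr\'iguez, Radchenko and Viazovska \cite{BHMRV}. We pass to non-radial functions by spherical harmonics, as Stoller does in \cite{St}.

We use three known properties of $f_*$ from \cite{V,CKMRV1}.
\begin{itemize}
\item[(F1)] $f_*$ is an admissible radial Schwartz function with $f_*(0)=1$.
\item[(F2)] $|f_*(x)|+|\wh f_*(x)|\ll e^{-c|x|}$.
\item[(F3)] $\wh f_*>0$ on $|x|<r_d$, and its root at $r_d$ has order exactly $2$.
\end{itemize}
The last two are read off from the integrals $\sin^2(\pi r^2/2)\int_0^\infty\Psi(t)e^{-\pi r^2t}dt$, with $|\Psi(t)|\ll e^{Ct-c/t}$, by which those papers verify the signs of $f_*$ and $\wh f_*$. We need (F3) only for the lower bound in Theorem~\ref{stable}.

\section{A maximum principle}\label{secmax}
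\subsection{Integration against Gaussians}
Let $2k\geq8$ be an integer, and write $e(t):=e^{2\pi it}$. Let $\WW_k$ be the space of continuous real radial functions $g$ on $\R^{2k}$ with $\|g\|<\infty$. We regard radial functions as functions of $u=|x|^2/2$. Thus $g(n)$ and $g'(n)$ denote the value and the $u$-derivative at $|x|=\sqrt{2n}$.

With $\omega_\delta(x):=e^{-\pi\delta|x|^2}$, put
\[
\MM_\delta g:=(g\,\omega_\delta)*\wh\omega_\delta,\qquad\text{so that}\qquad \wh{\MM_\delta g}=(\wh g*\wh\omega_\delta)\,\omega_\delta.
\]
Then $\MM_\delta g$ is a Schwartz function, and $\|\MM_\delta g-g\|\to0$ as $\delta\to0$.

For $g\in\WW_k$ let $h_g(u):=u^{k-1}g(u)$ for $u>0$, and $h_g(u):=0$ for $u\leq0$. Define
\[
G_g(\tau):=\int_\R h_g(u)e(\tau u)\,du,\qquad \Im\tau\geq0.
\]
This is a constant multiple of $\int g(x)e^{i\pi\tau|x|^2}dx$. The Fourier transform of $e^{i\pi\tau|x|^2}$ is $(i/\tau)^ke^{-i\pi|x|^2/\tau}$, so
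\begin{equation}\label{inv}
G_g(\tau)=(i/\tau)^kG_{\wh g}(-1/\tau).
\end{equation}
By continuity this also holds for real $\tau\neq0$. Hence
\begin{equation}\label{decay}
|G_g(t)|\ll\|g\|(1+|t|)^{-k},\qquad t\in\R.
\end{equation}
Since $k\geq4$, the inversion formula $h_g(u)=\int_\R G_g(t)e(-tu)\,dt$ shows that $h_g\in C^2(\R)$ and
\begin{equation}\label{hbound}
|h_g|+|h_g'|+|h_g''|\ll\|g\|.
\end{equation}

\subsection{Periodization}
For real $s$ and $t$, let
\[
Z_g(s,t):=\sum_{j\in\Z}G_g(t+j)\,e(-(t+j)s).
\]
By \eqref{decay}, $Z_g$ and its first two $s$-derivatives are continuous and $O(\|g\|)$. The function $Z_g(s,\cdot)$ has period $1$, and its $n$-th Fourier coefficient is $h_g(n+s)$. Put
\[
A_g(t):=Z_g(0,t)=\sum_jG_g(t+j),\qquad B_g(t):=\frac i{2\pi}\partial_sZ_g(0,t)=\sum_j(t+j)G_g(t+j).
\]
Their Fourier coefficients are $h_g(n)$ and $\frac i{2\pi}h_g'(n)$, which vanish for $n\leq0$.

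For $N\geq1$, delete the Fourier modes $n<N$ from $A_g,B_g,A_{\wh g},B_{\wh g}$, and let $D_N(g)$ be the largest of the four resulting supremum norms. Then $D_N(g)=0$ exactly when $g,g',\wh g,\wh g\,'$ vanish at every integer $n\geq N$.

\begin{lemma}\label{barrier}
We have $W(-1/\tau)=\tau^4W(\tau)$, and for $0<t<1$,
\[
W(t)=\sum_{j\neq0,-1}|j+1|\,|W(t+j)|.
\]
\end{lemma}
\begin{proof}
The first identity is immediate. The partial fraction expansion
\[
W(t)=-\frac12\Big(\frac1{t+1}-\frac2t+\frac1{t-1}\Big)
\]
is a second difference. Summing by parts twice gives $\sum_{|j|\leq J}(j+1)W(t+j)=O(1/J)$, so the full sum is $0$. Now $W<0$ on $(1,\infty)$ and $W>0$ on $(-\infty,-1)$. Hence every term with $j\neq0,-1$ is negative.
\end{proof}

\begin{proposition}\label{maxp}
For $g\in\WW_k$ and real $t\neq0,\pm1$, we have
\[
|G_g(t)|+|G_{\wh g}(t)|\ll\big(D_1(g)\,\|g\|\big)^{1/2}\,|W(t)|.
\]
In particular, $D_1(g)=0$ implies $g=0$.
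\end{proposition}
\begin{proof}
Write $D=D_1(g)$, and let
\[
M:=\max_{0\leq t\leq1}t(1-t^2)\max\big(|G_g(t)|,|G_{\wh g}(t)|\big).
\]
Since $g$ and $\wh g$ are real, $|G_g|$ and $|G_{\wh g}|$ are even. For $|s|>1$, \eqref{inv} and Lemma~\ref{barrier} give
\[
|G_g(s)|\leq M|s|^{-k}|W(-1/s)|=M|s|^{4-k}|W(s)|\leq M|W(s)|,
\]
and likewise for $\wh g$. So it suffices to bound $M$, and we may assume $M>0$. The maximum is then attained at some $0<t<1$. After exchanging $g$ and $\wh g$ if necessary, $|G_g(t)|=MW(t)$.

We have
\[
\sum_j(j+1)G_g(t+j)=B_g(t)+(1-t)A_g(t).
\]
Let $J\geq2$ be an integer. Isolate the term $j=0$, and use \eqref{decay} for $|j|>J$. This gives
\[
MW(t)\leq2D+M\sum_{\substack{|j|\leq J\\ j\neq0,-1}}|j+1|\,|W(t+j)|+O(\|g\|J^{-2}).
\]
By Lemma~\ref{barrier},
\[
M\sum_{|j|>J}|j+1|\,|W(t+j)|\leq2D+O(\|g\|J^{-2}).
\]
The sum on the left is $\gg1/J$, so $M\ll DJ+\|g\|/J$. If $D=0$, let $J\to\infty$. Otherwise take $J=2+\lfloor(\|g\|/D)^{1/2}\rfloor$, and use $D\ll\|g\|$.
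\end{proof}

\section{Summation formulas}\label{secsum}
\subsection{Relations among the values and the derivatives}
Let $k\geq4$ be even, $\sigma=\pm1$ and $q=e(\tau)$. A \emph{relation} of weight $k$ and sign $\sigma$ is a series
\[
F(\tau)=\sum_{n\geq0}(a_n+2\pi i\tau b_n)q^n
\]
with polynomially bounded coefficients such that $F(-1/\tau)=\sigma\tau^kF(\tau)$. Put $g_\sigma:=g-\sigma i^k\wh g$.

\begin{lemma}\label{rel}
For such an $F$ and every radial Schwartz function $g$ on $\R^{2k}$,
\[
\sum_{n\geq0}\big(a_ng_\sigma(n)+b_ng_\sigma'(n)\big)=0.
\]
\end{lemma}
\begin{proof}
For $g=e(\tau u)$ the sum is $F(\tau)-\sigma\tau^{-k}F(-1/\tau)=0$. These Gaussians span a dense subspace of the radial Schwartz functions \cite[Lemma 2.2]{CKMRV2}.
\end{proof}

This argument comes from \cite{RV,CKMRV2}, and the use of quasimodular forms and logarithms of theta functions below follows \cite{CKMRV2}. Part (i) of the next lemma is the analogue of the planar formulas for derivatives in \cite[Theorem 1.6]{TS}. We write $E_w=1+O(q)$ for the Eisenstein series of weight $w$, and $\Delta=q-24q^2+\cdots$ for the discriminant.

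\begin{lemma}\label{minus}
Let $\phi=\sum c_nq^n$ be a modular form of weight $w$ for $SL_2(\Z)$. Each of the following defines a relation of weight $k$ and sign $-1$:
\begin{itemize}
\item[(i)] $w=k+2$ and $(a_n,b_n)=(0,\,c_n)$,
\item[(ii)] $w=k$ and $(a_n,b_n)=(\frac k2c_n,\,nc_n)$,
\item[(iii)] $w=k-2$ and $(a_n,b_n)=((k-1)nc_n,\,n^2c_n)$.
\end{itemize}
\end{lemma}
\begin{proof}
Up to constants, the series are $\tau\phi$, $\tau\phi'+\frac k2\phi$ and $\tau\phi''+(k-1)\phi'$. The claim follows from $\phi(-1/\tau)=\tau^w\phi(\tau)$ and its derivatives
\[
\begin{split}
\phi'(-1/\tau)&=\tau^{w+2}\phi'+w\tau^{w+1}\phi,\\
\phi''(-1/\tau)&=\tau^{w+4}\phi''+2(w+1)\tau^{w+3}\phi'+w(w+1)\tau^{w+2}\phi.
\end{split}
\]
\end{proof}

\begin{lemma}\label{plus}
For $w=8$ and $w=10$ there is a relation $F_w$ of weight $w$ and sign $+1$ with
\[
a_0=b_0=0,\qquad b_1=\tfrac18,\qquad|a_1-\log2|=2^{2-w/2}.
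\]
The coefficients of the relation $E_4F_8$ are $O(n^7)$.
\end{lemma}
\begin{proof}
Let $S\tau=-1/\tau$ and $T\tau=\tau+1$. The cusp forms of weight $w$ for $\Gamma_0(2)$ are the multiples of one form $\phi=q+\cdots$. Put $\phi_2=\phi$, $\phi_4=\phi|_wS$ and $\phi_3=\phi|_wST$. Then $S$ exchanges $\phi_2,\phi_4$ and fixes $\phi_3$, while $T$ exchanges $\phi_3,\phi_4$ and fixes $\phi_2$. The sum $\phi_2+\phi_3+\phi_4$ is a cusp form of level one and weight less than $12$, so it vanishes.

The Jacobi theta functions $\theta_2=2q^{1/8}(1+O(q))$ and $\theta_3,\theta_4=1\pm2q^{1/2}+\cdots$ have no zeros. Choose their logarithms to be real on the imaginary axis, and define
\[
F_w:=\phi_2\log\theta_2+\phi_3\log\theta_3+\phi_4\log\theta_4.
\]
The map $S$ permutes the $\log\theta_j$ as it permutes the $\phi_j$, and adds $\frac12\log(\tau/i)$ to each. Since $\sum\phi_j=0$, we get $F_w|_wS=F_w$. The map $T$ exchanges $\log\theta_3,\log\theta_4$ and adds $\pi i/4$ to $\log\theta_2$. So $F_w-\frac{\pi i\tau}4\phi$ has period $1$, and it vanishes at $i\infty$. This gives the required expansion, with $a_0=b_0=0$ and $b_1=\frac18$.

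As $\phi$ is an eigenform of the Fricke involution, $\phi_4(\tau)=\nu\phi(\tau/2)$ with $\nu=\pm2^{-w/2}$. Thus $\phi_4=\nu q^{1/2}+\cdots$ and $\phi_3=-\nu q^{1/2}+\cdots$, so $a_1=\log2-4\nu$.

Finally, let $\tau=x+iy$ with $|x|,y\leq1$. The product expansions give $\log\theta_j\ll1/y$, and a cusp form of weight $w$ is $O(y^{-w/2})$. Integrating along $y=1/n$ bounds the coefficients of $F_w$ by $O(n^{w/2+1})$. The same argument with the cusp forms $E_4\phi_j$ gives $O(n^7)$ for $E_4F_8$.
\end{proof}

\subsection{Removing the first node}
\begin{proposition}\label{node}
For every $g\in\WW_{12}$ we have $D_1(g)\ll D_2(g)$.
\end{proposition}
\begin{proof}
Write $D=D_2(g)$. We must show that $g_\pm(1)$ and $g_\pm'(1)$ are $O(D)$. By the definition of $D$,
\[
|g_\pm(n)|+|g_\pm'(n)|\ll n^{-11}D,\qquad n\geq2.
\]
Consider the relations $\Delta$ and $E_4F_8$ of sign $+1$, and the relation (ii) attached to $\Delta$. They have $a_0=b_0=0$, and their coefficients are $O(n^7)$. By \eqref{hbound} the corresponding sums in Lemma~\ref{rel} are continuous on $\WW_{12}$. They vanish at $\MM_\delta g$, hence at $g$. Therefore
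\begin{equation}\label{three}
g_+(1),\qquad g_+'(1),\qquad6g_-(1)+g_-'(1)\qquad\text{are all }O(D).
\end{equation}

For a fourth equation, let
\[
\mathcal E(g):=\sum_{m\geq1}\sum_{j\neq0}\frac j{m^{11}}\,G_g\Big(\frac jm\Big)=\sum_{m\geq1}\frac1{m^{10}}\sum_{a\bmod m}B_g\Big(\frac am\Big).
\]
The double series converges absolutely by \eqref{decay}. By \eqref{inv}, its general term equals $mj^{-11}G_{\wh g}(-m/j)$. The substitution $(m,j)\mapsto(|j|,-m\operatorname{sgn}j)$ then gives $\mathcal E(g)=-\mathcal E(\wh g)$, that is, $\mathcal E(g_-)=0$.

On the other hand, $B_{g_-}(t)=\frac i{2\pi}h_{g_-}'(1)e(t)+O(D)$, and $\sum_{a\bmod m}e(a/m)=0$ for $m>1$. Hence
\[
11g_-(1)+g_-'(1)=h_{g_-}'(1)=O(D).
\]
Together with \eqref{three}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lone}]
We may assume that $g$ is real. The first two assertions follow from Propositions~\ref{maxp} and~\ref{node}.

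For the last, let $g=u^{-3}\sin^2(\pi u)$ on $\R^8$. It lies in $L^p$ for $1<p\leq2$, and has double zeros at all positive integers $u$. For $\Im\tau>0$,
\[
\int_0^\infty g(u)u^3e(\tau u)\,du=\frac i{4\pi}W(\tau).
\]
Since $W(\tau)=\tau^{-4}W(-1/\tau)$, the radial $L^2$ functions $g$ and $\wh g$ have the same integral against every Gaussian. So $\wh g=g$.
\end{proof}

\subsection{Higher dimensions}
Above dimension $d$, one more vanishing condition becomes redundant.

\begin{proposition}\label{high}
Let $d=8$ or $24$, let $k>d/2$ be even, and let $g$ be a real radial Schwartz function on $\R^{2k}$. Suppose that $g(n)=\wh g(n)=\wh g\,'(n)=0$ for $n\geq n_d$, and $g'(n)=0$ for $n>n_d$. Then $g=0$.
\end{proposition}
\begin{proof}
By Proposition~\ref{maxp} it suffices to show $D_1(g)=0$. For $d=8$, the relation (iii) attached to $E_{k-2}$ reduces to $g'(1)=0$, as required.

Let $d=24$, so that $k\geq14$. For every relation of sign $-1$ with $a_0=b_0=0$, the row $(a_1,b_1,b_2)$ annihilates the vector
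\[
X:=(g_-(1),\,g_-'(1),\,g'(2)).
\]
For even $w\geq12$ with $w\neq14$, there is a cusp form $\Delta E_4^aE_6^b=q+t_wq^2+\cdots$ of weight $w$. Here $t_w=-24+240a-504b$, so $|t_w|\leq84k$ when $w\leq k+2$.

If $k\geq16$, we use these forms in (i) and (ii), and $E_{k-2}$ in (iii). We obtain the rows
\[
(0,\,1,\,t_{k+2}),\qquad(k/2,\,1,\,2t_k),\qquad(k-1,\,1,\,4(1+2^{k-3})).
\]
Their determinant is
\[
-2k(1+2^{k-3})+2(k-1)t_k-(k/2-1)t_{k+2}.
\]
It is nonzero, because $1+2^{k-3}>105k$. If $k=14$, we replace the second row by the row of (iii) attached to $\Delta$. The rows are then $(0,1,216)$, $(13,1,-96)$ and $(13,1,8196)$, which are independent. In both cases $X=0$.

Now $g_+$ and $g_+'$ vanish at all $n\geq2$. By Lemma~\ref{plus}, the relations $E_{k-8}F_8$ and $E_{k-10}F_{10}$ have independent pairs $(a_1,b_1)$. Hence $g_+(1)=g_+'(1)=0$, and $D_1(g)=0$.
\end{proof}

\section{Stability estimate}\label{secstable}
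In this section $d=2k$ is $8$ or $24$, and $f$ is radial and admissible with $\eps(f)\leq\eps\leq1/2$. Since $f$ is continuous and $\wh f\geq0$, we have $\sup|f|=\|\wh f\|_{L^1}=f(0)\leq2$. The positive part of $f$ is supported in $|x|\leq r_d$, and $\int f=1$. Therefore $\|f\|\ll1$.

\subsection{Values and derivatives at the nodes}
\begin{lemma}\label{values}
We have
\[
\sum_{n\geq n_d}\big(|h_f(n)|+h_{\wh f}(n)\big)\ll\eps(f).
\]
\end{lemma}
\begin{proof}
Let $\Lambda$ be the $E_8$ or the Leech lattice, and fix $R\geq r_d+1$. We apply Poisson summation over $\Lambda$ to $\MM_\delta f$, whose Fourier transform is non-negative. For $|x|>R$, condition (1) gives
\[
\MM_\delta f(x)\leq C\delta^{-k}e^{-\pi(|x|-r_d)^2/\delta}.
\]
The sum of this bound over the lattice points with $|x|>R$ tends to $0$ with $\delta$. In the limit we get
\[
\sum_{x\in\Lambda,\ |x|\leq R}\wh f(x)\leq\sum_{x\in\Lambda,\ |x|\leq R}f(x).
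\]
Letting $R\to\infty$ gives $\sum_{x\in\Lambda\setminus\{0\}}(|f(x)|+\wh f(x))\leq\eps(f)$. The theta series of $\Lambda$ is $E_4$ or $E_{12}-\frac{65520}{691}\Delta$. So $\Lambda$ has $\gg n^{k-1}$ vectors of length $\sqrt{2n}$ for each $n\geq n_d$.
\end{proof}

\begin{lemma}\label{data}
There is a real number $\mu=O(1)$ such that $D_1(f-\mu f_*)\ll\eps^{1/2}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{values} and the sign conditions, $f_*,\wh f_*,\wh f_*'$ vanish at all $n\geq n_d$, and $f_*'$ vanishes at all $n>n_d$. By Theorem~\ref{Lone}, $f_*'(n_d)\neq0$. Choose $\mu$ so that $g:=f-\mu f_*$ has $h_g'(n_d)=0$. Then $\mu=O(1)$ by \eqref{hbound}.

By Proposition~\ref{node} it suffices to bound $D_{n_d}(g)$. The parts of $A_g$ and $A_{\wh g}$ with $n\geq n_d$ are $O(\eps)$, by Lemma~\ref{values}. It remains to bound the part of $B_\phi$ with $n\geq N$, where $(\phi,N)$ is $(-f,\,n_d+1)$ or $(\wh f,\,n_d)$.

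For $|s|\leq1$ let
\[
Z^*(s,t):=Z_\phi(s,t)-\sum_{0\leq n<N}h_\phi(n+s)e(nt).
\]
As a function of $t$, this is continuous. Its Fourier coefficients are $h_\phi(n+s)\geq0$ for $n\geq N$, and zero otherwise. Hence its Fourier series converges absolutely, and $|Z^*(s,t)|\leq Z^*(s,0)$. Moreover $Z^*(0,0)\ll\eps$ by Lemma~\ref{values}, and $\partial_s^2Z^*\ll1$. For $0<s\leq1$, Taylor's formula gives
\[
\begin{split}
2s\,|\partial_sZ^*(0,t)|&\leq|Z^*(s,t)|+|Z^*(-s,t)|+O(s^2)\\
&\leq Z^*(s,0)+Z^*(-s,0)+O(s^2)\\
&=2Z^*(0,0)+O(s^2).
\end{split}
\]
Taking $s=\eps^{1/2}$ gives $\partial_sZ^*(0,t)\ll\eps^{1/2}$, which is the required bound.
\end{proof}

\subsection{Proof of Theorem~\ref{stable}}
\begin{proof}[Proof of the upper bound]
Let $g=f-\mu f_*$ be as in Lemma~\ref{data}. Put $\eta:=\|g\|\ll1$ and $\LL:=\log(1/\eps)$. We estimate $\int(|G_g|+|G_{\wh g}|)$ by \eqref{decay} within distance $\eps$ of $0,\pm1$, and by Proposition~\ref{maxp} elsewhere. This gives
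\[
\sup|h_g|+\sup|h_{\wh g}|\ll\eps+\eps^{1/4}\eta^{1/2}\LL.
\]
By (F2) there is a radius $r_d\leq R\ll\LL$ with $\int_{|x|>R}(|f_*|+|\wh f_*|)\ll\eps$. We have
\begin{equation}\label{inner}
I:=\int_{|x|\leq R}(|g|+|\wh g|)\,dx\ll\eps\LL^2+\eps^{1/4}\eta^{1/2}\LL^3.
\end{equation}

The sign conditions control the tails:
\[
\begin{split}
0\leq\int_{|x|>R}|f|&=\int_{|x|\leq R}f-1=\mu-1+O(I+\eps),\\
0\leq\int_{|x|>R}\wh f&=f(0)-\int_{|x|\leq R}\wh f=1-\mu+O(I+\eps).
\end{split}
\]
So both tails and $|\mu-1|$ are $O(I+\eps)$. It follows that $\eta$ and $\|f-f_*\|$ are $O(I+\eps)$. Inserting $\eta\ll I+\eps$ in \eqref{inner} gives $I+\eps\ll\eps^{1/2}\LL^6$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $\chi$ be the autocorrelation of the indicator function of a small ball. If the ball is small enough, then $\chi$ is supported in $|x|<r_d$, $\wh\chi\geq0$, and $\wh\chi>0$ on $|x|\leq r_d$. For small $\delta>0$ consider
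\[
\phi_\delta:=f_*-\delta\wh f_*+C\delta^2\chi,\qquad\wh\phi_\delta=\wh f_*-\delta f_*+C\delta^2\wh\chi.
\]
On $|x|\geq r_d$ we have $\phi_\delta\leq0\leq\wh\phi_\delta$. On $|x|\leq r_d$ we have $f_*^2\ll\wh f_*$ by (F3), and so $\delta f_*\leq\wh f_*+O(\delta^2)$. Thus $\wh\phi_\delta\geq0$ everywhere if $C$ is large.

The function $f=\phi_\delta/\wh\phi_\delta(0)$ is therefore admissible. It satisfies $\eps(f)\ll\delta^2$, and $f=f_*+\delta(f_*-\wh f_*)+O(\delta^2)$ in norm. Since $f_*\neq\wh f_*$, we get $\|f-f_*\|\gg\delta$. The deficit is positive by the upper bound.
\end{proof}

\section{Non-radial functions}\label{secunique}
We write $f^0$ for the average of $f$ over all rotations. If $f$ is admissible, so is $f^0$, and it has the same deficit. By the sign conditions, $|f^0|$ is the rotational average of $|f|$ on $|x|\geq r_d$, and $\wh{f^0}$ is the rotational average of $|\wh f|$ everywhere.

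\begin{proof}[Proof of Theorem~\ref{unique}]
Suppose that $\eps(f)=0$. Letting $\eps\to0$ in Theorem~\ref{stable} gives $f^0=f_*$. By the remark above, $|f|$ and $|\wh f|$ have finite moments of all orders, so $f$ is a Schwartz function. By the same remark, $f$ and $\wh f$ vanish on the spheres $|x|=\sqrt{2n}$ for $n\geq n_d$. The sign conditions force their gradients to vanish there too, except possibly that of $f$ for $n=n_d$. Since $f$ and $\wh f$ are real, $f$ is even.

Let $Y$ be a real homogeneous harmonic polynomial of even degree $\ell\geq2$, and put
\[
f_Y(r):=r^{-\ell}\int_{S^{d-1}}f(r\zeta)Y(\zeta)\,d\zeta.
\]
The Taylor terms of $f$ of degree less than $\ell$ are orthogonal to $Y$. So $f_Y$ is an even Schwartz function of $r$, and we regard it as a radial function on $\R^{d+2\ell}$. By the Bochner--Hecke formula, its Fourier transform there is $i^\ell(\wh f\,)_Y$. Proposition~\ref{high} with $k=d/2+\ell$ gives $f_Y=0$. Hence $f$ is radial, and $f=f_*$.

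Now suppose that $\eps(f_j)\to0$. By Theorem~\ref{stable}, $\|f_j^0-f_*\|\to0$. By the remark above, the norms $\|f_j\|$ are bounded, and
\[
\sup_j\int_{|x|>R}(|f_j|+|\wh f_j|)\to0\qquad\text{as }R\to\infty.
\]
Consequently $f_j$ and $\wh f_j$ are uniformly bounded and equicontinuous. By the Arzel\`a--Ascoli theorem and the tail bound, every subsequence has a further subsequence that converges in $\|\cdot\|$. Its limit is admissible with deficit zero, so it is $f_*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{twelve}]
The series $E_6=1-504\sum\sigma_5(n)q^n$ is a relation of weight $6$ and sign $+1$. As in \cite{CG}, we apply it to a smoothing of $g^0$. Using $\MM_\delta g^0$, and passing to the limit as in Lemma~\ref{values}, we get $\sum_{n\geq1}\sigma_5(n)g^0(n)\leq0$. So $g^0$ vanishes at all $n\geq1$, and to second order for $n\geq2$. Choose $\mu$ with $(g^0-\mu g_*)'(1)=0$. By Theorem~\ref{Lone}, $g^0=\mu g_*$.

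As in the previous proof, $g$ is an even Schwartz function. Each $\phi=g_Y$ vanishes at all $n\geq1$, and to second order for $n\geq2$. Here $k=6+\ell\geq8$ and $\wh\phi=-i^k\phi$, so $\phi_+=2\phi$. One of the relations $F_8$, $F_{10}$, $E_{k-8}F_8$ has weight $k$, and it gives $\phi'(1)=0$. By Proposition~\ref{maxp}, $\phi=0$. Hence $g=g^0$.
\end{proof}

\section{Polynomial approximations}\label{secpoly}
In this section $d=2k$ is $8$ or $24$, $v:=\pi|x|^2$, and $L_j$ is the Laguerre polynomial with parameter $k-1$. We use the classical facts \cite[Chapter 22]{AS}
\begin{equation}\label{lag}
\sum_{j\geq0}z^jL_j(v)=(1-z)^{-k}e^{-vz/(1-z)},\qquad|L_j(v)|\leq\binom{j+k-1}je^{v/2}.
\end{equation}
The functions $\psi_j:=L_j(2v)e^{-v}$ form an orthogonal basis of the radial $L^2$ functions, with $\wh\psi_j=(-1)^j\psi_j$ and $\|\psi_j\|_{L^2}\gg1$.

\subsection{Truncation}
\begin{lemma}\label{trunc}
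The orthogonal projection $p$ of $f_*$ onto $\PP_n$ satisfies
\[
\sup|p-f_*|+\sup|\wh p-\wh f_*|\ll e^{-c\sqrt n}.
\]
\end{lemma}
\begin{proof}
Let $\tau=i(1+z)/(1-z)$. By \eqref{lag} and \eqref{inv}, the series $\sum_jz^j\int f_*\psi_j$ is a constant multiple of
\[
(1-z)^{-k}G_{f_*}(\tau)=(1+z)^{-k}G_{\wh f_*}(-1/\tau).
\]
By (F2), the derivatives of order $j$ of $G_{f_*}$ and $G_{\wh f_*}$ are at most $C^{j+1}(j!)^2$ on $\Im\tau\geq0$. Bounds of this form survive analytic changes of variable and multiplication by analytic functions. We use the left side away from $z=1$, and the right side away from $z=-1$. So the series is continuous on the closed disc, and satisfies such bounds on the unit circle. Repeated integration by parts gives $\int f_*\psi_j\ll e^{-c\sqrt j}$. The lemma now follows from the inequality in \eqref{lag}.
\end{proof}

\subsection{Correcting the signs}
Fix $0<v_0\leq1$ such that $\wh f_*\geq1/2$ for $v\leq v_0$. For large odd $m$, let $\beta:=m^{-2/3}$, $\rho:=1-\beta$ and
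\[
K:=e^{-v}\sum_{j\leq m}\frac{(\rho v)^j}{j!},\qquad Q:=K-\wh K.
\]
Then $Q\in\PP_m$ and $\wh Q=-Q$. Since $0\leq K\leq e^{-\beta v}$, we have $|Q|\leq1+\beta^{-k}$.

\begin{lemma}\label{interior}
For large odd $m$,
\begin{equation}\label{Klow}
K\geq\tfrac13e^{-\beta v}\quad(v\leq m),\qquad K\geq e^{-v-3m^{1/3}}(ev/m)^m\quad(v\geq m),
\end{equation}
and $Q\geq K/2$ for $v\geq v_0$.
\end{lemma}
\begin{proof}
The quantity $e^{\beta v}K$ is the probability that a Poisson variable of mean $\rho v$ is at most $m$. It decreases in $v$, so the first bound follows from the central limit theorem. The second follows from the term $j=m$ and Stirling's formula. Since $1+\log y-y/2>0.1$ for $1\leq y\leq5$, the two bounds imply
\[
K\geq\tfrac13e^{-v/2}\qquad\text{for }v\leq5m.
\]

The Fourier transform of $e^{-(1-z)v}$ is $(1-z)^{-k}e^{-v/(1-z)}$. Comparing powers of $z$ by \eqref{lag}, we find
\[
\wh K=e^{-v}\sum_{j\leq m}\rho^jL_j(v)=\beta^{-k}e^{-v/\beta}-e^{-v}\sum_{j>m}\rho^jL_j(v).
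\]
The last term is at most $e^{-v/2}\rho^{m/2}(1-\sqrt\rho)^{-k}$ in absolute value. Hence $e^{v/2}\wh K\to0$ as $m\to\infty$, uniformly for $v\geq v_0$. This proves $Q\geq K/2$ for $v_0\leq v\leq5m$.

Let $v\geq5m$ and $l_j:=(-1)^jL_j(v)$. The three-term recurrence reads
\[
(j+1)l_{j+1}=(v-2j-k)l_j-(j+k-1)l_{j-1},\qquad l_{-1}=0,\quad l_0=1.
\]
For large $m$, induction gives $l_{j+1}\geq2l_j>0$ for $0\leq j<m$. So $\rho^jl_j$ increases with $j$. Since $m$ is odd, $\wh K=e^{-v}\sum_{j\leq m}(-1)^j\rho^jl_j\leq0$, and $Q\geq K$.
\end{proof}

\begin{proposition}\label{exist}
For large $m$ there is an admissible function in $\PP_m$ with deficit $O(e^{-c\sqrt m})$.
\end{proposition}
\begin{proof}
We may assume that $m$ is odd. Let $n=\lfloor m/10\rfloor$, let $p$ be as in Lemma~\ref{trunc}, and let $\delta\ll e^{-c\sqrt m}$ be the error bound there.

The polynomials $e^vp$ and $e^v\wh p$ have degree at most $n$ in $v$, and are $O(e^n)$ on $[0,n]$. By Chebyshev's inequality for polynomials, they are $O((4ev/n)^n)$ for $v\geq n$. Also $(4em/n)^n\leq e^{0.47m}$. By \eqref{Klow}, for large $m$ we obtain
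\[
|p|+|\wh p|\leq e^{-m/2}K\qquad\text{for }v\geq m.
\]

Put $\kappa:=6e^{m^{1/3}}\delta+2e^{-m/2}$ and
\[
f:=p-\kappa Q,\qquad\wh f=\wh p+\kappa Q.
\]
By Lemma~\ref{interior}, $\kappa Q\geq\delta$ for $v_0\leq v\leq m$, and $\kappa Q\geq|p|+|\wh p|$ for $v\geq m$. So $f\leq0$ for $|x|\geq r_d$, and $\wh f\geq0$ for $v\geq v_0$. Moreover, $f$ and $\wh f$ differ from $f_*$ and $\wh f_*$ by at most $\delta+\kappa(1+\beta^{-k})\ll e^{-c\sqrt m}$. Hence $\wh f>0$ for $v\leq v_0$, and $f/\wh f(0)$ is the required function.
\end{proof}

\subsection{Convergence on a strip}
\begin{proof}[Proof of Theorem~\ref{poly}]
The admissible functions in $\PP_m$ with deficit at most $1/2$ form a compact set. So $f_m$ exists for large $m$. Proposition~\ref{exist} and Theorem~\ref{stable} give $\eps(f_m)+\|f_m-f_*\|\ll e^{-c\sqrt m}$.

As a function of $r\in\R$, any $g\in\PP_m$ is a combination of Hermite functions of degree at most $2m$, and $\|g\|_{L^2(\R)}\ll\|g\|$. Differentiation raises the degree by one, and has $L^2$ norm $O(\sqrt{N+1})$ on the span of the Hermite functions of degree at most $N$. By Sobolev's inequality,
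\[
\sup_{r\in\R}\Big|\frac{d^jg}{dr^j}\Big|\ll\big(C\sqrt{m+j+1}\big)^{j+1}\|g\|.
\]
Summing the Taylor series gives $|g(r+iy)|\ll\sqrt m\,e^{C\sqrt m|y|}\|g\|$ for $|y|\leq1$. We apply this to $f_{m+1}-f_m\in\PP_{m+1}$ and to its Fourier transform. On a narrow enough strip both are $O(e^{-c\sqrt m})$. Summing over $m$ completes the proof.
\end{proof}

\begin{remark}
Cohn and Elkies fix $f(0)=\wh f(0)=1$, and minimize the radius $\lambda r_d$ beyond which $f\leq0$. The optimal functions in $\PP_m$ for that problem converge in the same way. Indeed, the proof of Proposition~\ref{exist} applies uniformly to $f_*(x/\lambda)$ for $1\leq\lambda\leq2$. It gives functions, continuous in $\lambda$, with $f(0)/\wh f(0)=\lambda^{-d}+O(e^{-c\sqrt m})$. This ratio is at least $1$ for $\lambda=1$, so it equals $1$ for some $\lambda=1+O(e^{-c\sqrt m})$. Hence the optimal $\lambda$ obeys the same bound. If $f$ is optimal, then $\lambda^df(\lambda x)$ is admissible with deficit $\lambda^d-1$. Theorem~\ref{stable} gives $\|f-f_*\|\ll e^{-c\sqrt m}$, and convergence on a strip follows as above.
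\end{remark}

\end{document}
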